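# A direct proof of fp-projective periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the fp-projective periodicity theorem of Bazzoni, Hrbek and Positselski for an arbitrary locally finitely presentable abelian category. The proof uses neither the Hill lemma nor any earlier periodicity theorem. We construct the required null-homotopy by Zorn's lemma, working with subobjects that take all or nothing of each layer of a filtration.

## 1. Introduction

Let $\mathsf K$ be a locally finitely presentable abelian category, for example the category of modules over any ring. We write f.p. for finitely presentable and f.g. for finitely generated.

An object $Y$ is *fp-injective* if $\operatorname{Ext}^1(T,Y)=0$ for all f.p. objects $T$. It is *strongly fp-injective* if $\operatorname{Ext}^n(T,Y)=0$ for all such $T$ and all $n\ge1$. An object $M$ is *fp-projective* if $\operatorname{Ext}^1(M,Y)=0$ for all fp-injective $Y$. It is *weakly fp-projective* if this holds for all strongly fp-injective $Y$.

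**Theorem** ([BHP, Theorems 4.1 and 4.2, Corollary 4.5]). *Let $P$ be a complex of fp-projective objects of $\mathsf K$.*

**(a)** *If $P$ is acyclic, its objects of cocycles are weakly fp-projective. In particular, if $0\to M\to L\to M\to0$ is exact and $L$ is fp-projective, then $M$ is weakly fp-projective.*

**(b)** *If $J$ is an acyclic complex of fp-injective objects with fp-injective objects of cocycles, then every chain map $P\to J$ is null-homotopic.*

### Previous proofs

Šaroch and Šťovíček [SS, Example 4.3] proved the theorem for modules over coherent rings, by set-theoretic methods. The general proof in [BHP] deduces (a) from (b). For (b), it first reduces to complexes whose terms are filtered by f.p. objects. It then uses:

1. the generalized Hill lemma for Grothendieck categories [St1, Theorem 2.1];
2. the resulting filtration of the complex by complexes of f.p. objects [St1, proof of Proposition 4.3];
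3. Eklof's lemma in the category of complexes, with the translation between $\operatorname{Ext}^1$ and homotopy classes;
4. the equivalence of $\mathsf K$ with the flat modules over a ring with many objects;
5. Neeman's theorem [N, Theorem 8.6], extended to such rings as in [St2, Theorem 5.4].

Steps 4 and 5 can be shortened by known methods. Emmanouil [E] treats pure acyclic complexes of arbitrary modules. Fu and Herzog [FH] record a short argument, due to their referee, which handles complexes of f.g. projective modules by truncations and a telescope triangle. It adapts to complexes of f.p. objects. The simplest proof I can assemble from the literature consists of steps 1–3 followed by that argument.

Later work extends the theorem. Positselski [P] generalizes it, following the method of [BHP]. Kaperonis and Golfis [KG] allow weakly fp-projective terms in (a) over $<\aleph_m$-coherent rings.

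### What is new

The contribution of this paper is a simpler proof of the same theorem. Its new ingredient is the use of *adapted* subobjects (Section 3).

The Hill lemma chooses generators for all layers of a filtration and defines "closed" sets of indices in terms of them. It then proves that these sets index a lattice of subobjects, and computes the subquotients. Adapted subobjects are defined without choices, and the closure properties we need follow at once from the definition. They do not form a sublattice, but we never need to add or intersect two of them, because we pass to a quotient instead. Steps 1–3 thereby shrink to one short induction (Lemma 1) and one application of Zorn's lemma (Proposition 3).

Steps 4 and 5 are replaced by three liftings (Lemma 2), made in all degrees at once, with no truncations, limits or triangles. The statement of Lemma 2 is a known special case of [St2, Theorem 5.4]; see also [E, FH].

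The strategy of reducing to complexes of f.p. objects, and the deduction of (a) from (b), come from [BHP]. The induction in Lemma 1 is modelled on the last step in the proof of the Hill lemma [St1, Theorem 2.1(H4)]. Lemma 4 is the standard argument of Eklof–Trlifaj [ET] and Salce [Sa], included for completeness.

## 2. Conventions

An object is f.g. if it is a quotient of an f.p. object. Besides elementary homological algebra, we use only the following basic facts, all familiar for modules. See [Ste, Chapter V], [CB] and [St1, Appendix A].

* **(F1)** $\mathsf K$ is a Grothendieck category. In particular, it has enough injectives, and intersection with a subobject preserves directed unions.
* **(F2)** Every object is a quotient of a coproduct of f.p. objects, so it is the directed union of its f.g. subobjects. An f.g. subobject of a directed union lies in one of its members. Hence, if $B\to C$ is an epimorphism and $C$ is f.g., some f.g. subobject of $B$ maps onto $C$.
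* **(F3)** The f.p. objects form a set up to isomorphism, and are closed under cokernels and extensions. An epimorphism from an f.g. object to an f.p. object has f.g. kernel.

Complexes are cohomological and may be unbounded. All differentials are written $d$. A complex $J$ is *pure acyclic* if $\operatorname{Hom}(T,J)$ is acyclic for every f.p. object $T$.

## 3. Adapted subobjects

A *filtered object* is an object $A$ with an increasing chain of subobjects $(A_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, such that:

* $A_0=0$, $A_\lambda=A$, and $A_\beta=\bigcup_{\alpha<\beta}A_\alpha$ for limit ordinals $\beta$;
* every *layer* $\operatorname{gr}_\alpha A=A_{\alpha+1}/A_\alpha$ is f.p., possibly zero.

For a subobject $Q\subseteq A$, equip $A/Q$ with the chain of images of the $A_\alpha$. The natural epimorphism $\operatorname{gr}_\alpha A\to\operatorname{gr}_\alpha(A/Q)$ has kernel $Q_{[\alpha]}/A_\alpha$, where
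$$Q_{[\alpha]}=(Q+A_\alpha)\cap A_{\alpha+1}=(Q\cap A_{\alpha+1})+A_\alpha .$$

**Definition.** The subobject $Q$ is *adapted* if each map $\operatorname{gr}_\alpha A\to\operatorname{gr}_\alpha(A/Q)$ is an isomorphism or zero. Equivalently, each $Q_{[\alpha]}$ equals $A_\alpha$ or $A_{\alpha+1}$.

Three properties follow immediately.

* **(A1)** If $Q$ is adapted, then $A/Q$ is a filtered object, and its nonzero layers are layers of $A$.
* **(A2)** If $Q$ is adapted in $A$ and $Q'/Q$ is adapted in $A/Q$, then $Q'$ is adapted in $A$. Indeed, "isomorphism or zero" is preserved by composition.
* **(A3)** The union of a chain of adapted subobjects is adapted. Indeed, $Q\mapsto Q_{[\alpha]}$ preserves directed unions by (F1).

**Lemma 1.** *Every f.g. subobject $X$ of a filtered object $A$ lies in an adapted subobject $S$ which is a finite iterated extension of layers of $A$. In particular, $S$ is f.p.*

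*Proof.* We show by induction on $\beta$ that if $X\subseteq A_\beta$, then such an $S$ exists inside $A_\beta$. For $\beta=0$, take $S=0$. If $\beta$ is a limit ordinal, then $X\subseteq A_\alpha$ for some $\alpha<\beta$.

Let $\beta=\alpha+1$. By (F2) we may enlarge $X$, keeping it f.g., so that $X+A_\alpha=A_{\alpha+1}$. The kernel $X\cap A_\alpha$ of the epimorphism $X\to\operatorname{gr}_\alpha A$ is f.g. by (F3). By induction it lies in a subobject $S'\subseteq A_\alpha$ of the required kind. Put $S=S'+X$. Then
$$S\cap A_\alpha=S'+(X\cap A_\alpha)=S',\qquad S+A_\alpha=A_{\alpha+1},$$
where the first equality is the modular law. Thus $S/S'\cong\operatorname{gr}_\alpha A$. Moreover, $S_{[\gamma]}$ equals $S'_{[\gamma]}$ for $\gamma<\alpha$, equals $A_{\gamma+1}$ for $\gamma=\alpha$, and equals $A_\gamma$ for $\gamma>\alpha$. So $S$ is adapted. ∎

## 4. Constructing the homotopy

**Lemma 2.** *Every chain map $f\colon S\to J$ from a complex of f.p. objects to a pure acyclic complex is null-homotopic.*

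*Proof.* The objects $S^n$ and $S^n/dS^{n-1}$ are f.p. Applying pure acyclicity to them, separately in each degree, gives the following rule for homogeneous maps $S\to J$ of graded objects:

> If $du=0$, then $u=dv$ for some $v$. If also $ud=0$, then $v$ can be chosen with $vd=0$.

We apply the rule three times.

1. The map $df=fd$ is killed by $d$ on both sides. So $df=dg$ for some $g$ with $gd=0$.
2. Since $d(f-g)=0$, we have $f-g=dh$ for some $h$.
3. The chain map $e=f-dh-hd=g-hd$ satisfies $ed=0$, hence also $de=0$. So $e=dk$ for some $k$ with $kd=0$.

Therefore $f=d(h+k)+(h+k)d$. ∎

In the next statement, the differential of $P$ need not respect the filtrations.

**Proposition 3.** *Let $P$ be a complex whose terms are filtered objects, and let $J$ be a pure acyclic complex. Suppose that $\operatorname{Ext}^1(T,J^{n-1})=0$ for every $n$ and every layer $T$ of $P^n$. Then every chain map $f\colon P\to J$ is null-homotopic.*

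*Proof.* Consider the pairs $(Q,h)$ in which $Q\subseteq P$ is a subcomplex with every $Q^n$ adapted in $P^n$, and $h$ is a null-homotopy of $f|_Q$. Order them by extension. The pair $(0,0)$ is one of them, and chains have upper bounds by (A3). By Zorn's lemma there is a maximal pair $(Q,h)$.

Suppose that $Q^m\ne P^m$ for some $m$. The terms of $P/Q$ are filtered by (A1). We use Lemma 1 to build a nonzero subcomplex $S\subseteq P/Q$. Put $S^n=0$ for $n<m$. Obtain $S^m$ by applying the lemma to a nonzero f.g. subobject of $P^m/Q^m$. For $n\ge m$, obtain $S^{n+1}$ by applying it to $dS^n$.

Let $Q'\supsetneq Q$ be the preimage of $S$ in $P$, with projection $\pi\colon Q'\to S$. Its terms are adapted by (A2).

Each $S^n$ is a finite iterated extension of layers of $P^n$, so $\operatorname{Ext}^1(S^n,J^{n-1})=0$. Hence $h$ extends, degree by degree, to a graded map $h'\colon Q'\to J$ of degree $-1$. The chain map $f|_{Q'}-dh'-h'd$ vanishes on $Q$, so it factors through $S$. By Lemma 2,
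$$f|_{Q'}-dh'-h'd=(dk+kd)\pi$$
for some $k\colon S\to J$ of degree $-1$. Then $(Q',h'+k\pi)$ strictly extends $(Q,h)$, a contradiction. Thus $Q=P$. ∎

## 5. Proof of the theorem

**Lemma 4** (standard). *Every fp-projective object $M$ is a direct summand of a filtered object.*

*Proof.* Choose an exact sequence $0\to N_0\to F\to M\to0$ with $F$ a coproduct of f.p. objects. Given $N_i$, take a representative set of all diagrams $T\supseteq U\to N_i$ with $T$ f.p. and $U$ f.g. Let $N_{i+1}$ be the pushout of
$$\textstyle\bigoplus T\longleftarrow\bigoplus U\longrightarrow N_i .$$
Then $N_i\subseteq N_{i+1}$, and $N_{i+1}/N_i\cong\bigoplus T/U$ is a coproduct of f.p. objects. Put $E=\bigcup_{i<\omega}N_i$. For $U\subseteq T$ as above, every map $U\to E$ lands in some $N_i$, and therefore extends to $T$.

It follows that $E$ is fp-injective. Indeed, let $0\to E\to B\to C\to0$ be exact with $C$ f.p. By (F2), there is a map $t\colon T\to B$ with $T$ f.p. such that the composite $T\to C$ is an epimorphism. Its kernel $U$ is f.g. by (F3). Extend $t|_U\colon U\to E$ to $t'\colon T\to E$. Then $t-t'$ induces a section $C\to B$.

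Let $A$ be the pushout of $F\leftarrow N_0\to E$. There are exact sequences
$$0\to F\to A\to E/N_0\to0,\qquad 0\to E\to A\to M\to0 .$$
The first gives a filtration of $A$, once we well-order the summands of $F$ and of each $N_{i+1}/N_i$. The second splits because $M$ is fp-projective. ∎

**Proof of (b).** For every f.p. object $T$, the map $\operatorname{Hom}(T,J^{n})\to\operatorname{Hom}(T,Z^{n+1}J)$ is onto, because $\operatorname{Ext}^1(T,Z^nJ)=0$. So $J$ is pure acyclic.

By Lemma 4, choose objects $W^n$ such that each $P^n\oplus W^n$ is filtered, and give $W$ the zero differential. The terms of $J$ are fp-injective, so Proposition 3 applies to $P\oplus W$ and $J$. Given a chain map $f\colon P\to J$, take a null-homotopy of $(f,0)\colon P\oplus W\to J$ and restrict it to $P$. ∎

**Proof of (a).** Write $Z^n=Z^nP$, and let $Y$ be strongly fp-injective. After shifting, it suffices to show that $\operatorname{Ext}^1(Z^1,Y)=0$. The sequence $0\to Z^0\to P^0\to Z^1\to0$ is exact and $\operatorname{Ext}^1(P^0,Y)=0$. So we must extend a given map $u\colon Z^0\to Y$ to $P^0$.

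Let
$$J=(\cdots\to0\to Y\to I^0\to I^1\to\cdots)$$
be an augmented injective resolution, with $Y$ in degree $-1$. For $T$ f.p. and $n\ge0$, dimension shifting gives $\operatorname{Ext}^1(T,Z^nJ)\cong\operatorname{Ext}^{n+1}(T,Y)=0$. Thus $J$ satisfies the hypotheses of (b).

Since $0\to Z^0\to P^0\to P^1\to\cdots$ is exact, the comparison theorem extends $u$ to maps $f^n\colon P^n\to I^n$, for $n\ge0$, commuting with the differentials. Together with $f^{-1}=ud\colon P^{-1}\to Y$, and zero in lower degrees, they form a chain map $f\colon P\to J$.

By (b), $f$ has a null-homotopy $h$. As $J^{-2}=0$, the homotopy equation in degree $-1$ reads $ud=h^0d$. Since $d\colon P^{-1}\to Z^0$ is an epimorphism, $h^0\colon P^0\to Y$ extends $u$.

For the last assertion of (a), splice copies of $0\to M\to L\to M\to0$ into an acyclic complex with terms $L$ and objects of cocycles $M$. ∎

## 6. A by-product

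The flat/projective periodicity theorem, on which the proof in [BHP] rests, also follows from Proposition 3.

A free module over a ring $R$ has a filtration with layers $R$, so the Ext hypothesis is automatic for complexes of free modules. Passing to direct summands as in the proof of (b), every chain map from a complex of projective modules to a pure acyclic complex is null-homotopic. An acyclic complex with flat cocycles is pure acyclic, so this gives the orthogonality assertion of [N, Theorem 8.6].

Applied to an identity map, it shows that an acyclic complex of projective modules with flat cocycles is contractible. This is the theorem of Benson and Goodearl [BG, Theorem 2.5].

## References

[BHP] S. Bazzoni, M. Hrbek, L. Positselski, *Fp-projective periodicity*, J. Pure Appl. Algebra 228 (2024); arXiv:2212.02300.

[BG] D. J. Benson, K. R. Goodearl, *Periodic flat modules, and flat modules for finite groups*, Pacific J. Math. 196 (2000), 45–67.

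[CB] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994), 1641–1674.

[E] I. Emmanouil, *On pure acyclic complexes*, J. Algebra 465 (2016), 190–213.

[ET] P. C. Eklof, J. Trlifaj, *How to make Ext vanish*, Bull. London Math. Soc. 33 (2001), 41–51.

[FH] X. H. Fu, I. Herzog, *Neeman's characterization of K(R-Proj) via Bousfield localization*, arXiv:1704.00233.

[KG] I. Kaperonis, K. Golfis, *On strongly FP-injective accessibility and weakly FP-projective periodicity*, arXiv:2610.38859.

[N] A. Neeman, *The homotopy category of flat modules, and Grothendieck duality*, Invent. Math. 174 (2008), 255–308.

[P] L. Positselski, *Generalized periodicity theorems*, arXiv:2301.00708.

[Sa] L. Salce, *Cotorsion theories for abelian groups*, Symposia Math. 23 (1979), 11–32.

[SS] J. Šaroch, J. Šťovíček, *Singular compactness and definability for Σ-cotorsion and Gorenstein modules*, Selecta Math. (N.S.) 26 (2020), Paper No. 23.

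[Ste] B. Stenström, *Rings of Quotients*, Springer, 1975.

[St1] J. Šťovíček, *Deconstructibility and the Hill lemma in Grothendieck categories*, Forum Math. 25 (2013), 193–219.

[St2] J. Šťovíček, *On purity and applications to coderived and singularity categories*, arXiv:1412.1615.
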